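\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.8cm}
\newlist{equivenumerate}{enumerate}{1}
\setlist[equivenumerate,1]{label=\textup{(\alph*)},leftmargin=0.8cm}

\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\dra}{\dashrightarrow}
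\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}

\title[Nonlinear automata and Latt\`es systems]{Factoring through tori: arithmetic characterizations of nonlinear automata and Latt\`es systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove inverse theorems for arbitrary algebraic recurrences in characteristic zero.
Consider an automaton whose registers are updated by rational functions.
We show that its outputs are sums of at most $M$ elements of a finitely generated multiplicative group if and only if it is equivalent to an automaton with monomial updates and with outputs having at most $M$ terms.
The updates need not be linear, invertible, or dominant.

For dominant maps we determine the underlying geometry in every dimension.
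A Zariski dense orbit is parametrized, off a proper subvariety, by finitely generated subgroups of semiabelian varieties if and only if the system is birationally a finite quotient of an affine action on a semiabelian variety.
For a single map it suffices that a positive proportion of the orbit is parametrized.
We deduce that the times at which an orbit visits a set parametrized in this way are periodic up to Banach density zero.

These results are nonlinear forms of theorems of B\'ezivin and of Puch and Smertnig. They extend theorems of Bell, Chen, and Hossain from units to sums of units and to arbitrary rational functions of units.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $K$ be a field of characteristic zero and let $\Gamma\le K^\times$ be finitely generated.
We write $M\cdot\Gamma_0$ for the set of sums of at most $M$ elements of $\Gamma$, including the empty sum.
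Following Puch and Smertnig \cite{PS}, we call subsets of such sets \defit{B\'ezivin}, and \defit{P\'olya} if $M=1$.
A recurrence can stay inside a B\'ezivin set for several reasons.
\begin{itemize}
\item It may be linear with simple characteristic roots, as for $2^n+3^n$.
\item It may be multiplicative, as is $a_{n+2}=a_{n+1}a_n$.
\item It may be the image of a multiplicative recurrence: $a_{n+1}=a_n^2-2$ is solved by $2^{2^n}+2^{-2^n}$.
\end{itemize}
In each case a point moves on a torus under a monomial map, and one observes a Laurent polynomial in its coordinates.
The \emph{inverse problem} asks whether there is any other mechanism.

For linear recurrences there is none.
This goes back to P\'olya \cite{Po}, and to B\'ezivin \cite{Be}, who allowed every $M$ and polynomial coefficients.
For weighted finite automata (WFA), in which several linear maps act, Bell and Smertnig \cite{BS} settled the case $M=1$ and thereby a conjecture of Reutenauer.
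Guttenberg, Lhote, Shirmohammadi, and Worrell \cite{GLSW} recently gave another proof over $\Q$.
Puch and Smertnig \cite{PS} treated all $M$ for invertible WFA, by showing that finitely generated B\'ezivin matrix groups factor through monomial representations.
Corvaja, Demeio, Rapinchuk, Ren, and Zannier \cite{CDRRZ} proved a closely related theorem on linear groups with a purely exponential parametrization.

For nonlinear recurrences, the closest work is that of Bell, Chen, and Hossain \cite{BCH}, which concerns $M=1$.
They showed that a function taking values in $\Gamma$ along a dense orbit on an irreducible variety factors through a monomial system on a torus. Their result also covers semigroups of maps.

We solve the inverse problem for all $M$ and all rational recurrences, over any finite alphabet.
We then classify the dynamical systems that occur, under a hypothesis much weaker than the B\'ezivin property.

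\subsection*{Nonlinear automata}
Let $X$ be a finite alphabet.
A \emph{rational automaton} stores a point of $K^d$, applies a rational map for each letter it reads, and outputs a rational function of the final point.
Examples are WFA, the polynomial automata of \cite{BDSW}, and the recurrences for P-recursive, Somos, and Markov numbers.
A \emph{toric automaton} has a finite set of states, updates its registers by monomials, and outputs a Laurent polynomial.
Precise definitions are in Section~\ref{sec:notions}.

\begin{theorem}\label{t:automata}
Let $K$ be a field of characteristic zero, let $f\colon X^*\to K$ be computed by a rational automaton, and let $M\ge0$.
The following are equivalent.
\begin{equivenumerate}
\item There is a finitely generated $\Gamma\le K^\times$ with $f(X^*)\subseteq M\cdot\Gamma_0$.
\item The function $f$ is computed by a toric automaton over $K$ whose output polynomials have at most $M$ terms.
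\item We have $f=f_1+\dots+f_M$, where each $f_k$ is computed by a rational automaton and takes its values in a P\'olya set.
\end{equivenumerate}
\end{theorem}

In (a) the summands may be chosen separately for each word.
The theorem says that one finite machine can produce such summands for all words, with no increase in their number.

\subsection*{Dynamical systems}
A subset of $\bP^m(\C)$ is a \defit{semiabelian set} if it is a finite union of sets $\pi(\Delta\cap\dom\pi)$, where $A$ is a semiabelian variety, $\Delta\le A(\C)$ is finitely generated, and $\pi\colon A\dra\bP^m$ is a rational map.
It is a \defit{toric set} if all the $A$ can be taken to be tori.
The dimension of $A$ is unrestricted.
The sets $(M\cdot\Gamma_0)^m$ and the purely exponentially parametrized sets of \cite{CDRRZ} are toric.

Let $Y\subseteq\bP^m$ be an irreducible quasi-projective complex variety, and let $\varphi_x\colon Y\dra Y$, for $x\in X$, be dominant rational maps.
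An \defit{affine map} of semiabelian varieties is a homomorphism followed by a translation.
The system $(\varphi_x)$ is of \defit{Latt\`es type} if there are a semiabelian variety $A$, a finite group $G$ of affine automorphisms of $A$, a rational map $\pi\colon A\dra Y$ inducing a birational map $A/G\dra Y$, and surjective affine maps $\psi_x\colon A\to A$, such that
\[
\varphi_x\circ\pi=\pi\circ\psi_x\qquad(x\in X).
\]
On $\bP^1$ the examples of degree at least two are the power, Chebyshev, and Latt\`es maps \cite{Mi}.
Such systems can be recognized from the arithmetic of one orbit.

\begin{theorem}\label{t:intro-lattes}
Suppose that $p\in Y$ has a well-defined, Zariski dense orbit under the maps $\varphi_x$.
The following are equivalent.
\begin{equivenumerate}
\item The orbit lies in the union of a semiabelian set and a proper closed subset of $Y$.
\item The system $(\varphi_x)$ is of Latt\`es type.
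\end{equivenumerate}
\end{theorem}

Condition (a) concerns the orbit only as a set, and assumes no compatibility between the parametrization and the maps.
In (b) the parametrization is equivariant, generically finite, and Galois.

For a single map we can also describe the visits of an arbitrary orbit to a semiabelian set.
We call a subset of $\Z_{\ge0}$ \defit{null} if its upper Banach density is zero.

\begin{theorem}\label{t:returns}
Let $Y$ be a quasi-projective complex variety. Let $\varphi\colon Y\dra Y$ and $h\colon Y\dra\bP^m$ be rational maps that are defined at all points $p_n=\varphi^n(p)$ of an orbit.
If $\Sigma\subseteq\bP^m(\C)$ is a semiabelian set, then
\[
N=\{\,n\ge0:h(p_n)\in\Sigma\,\}
\]
differs from a finite union of arithmetic progressions by a null set.
If $m=1$ and $\Sigma=M\cdot\Gamma_0$, then $N$ is the union of finitely many arithmetic progressions and a null set.
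\end{theorem}

The case $\Sigma=\Gamma$ is \cite[Theorem 1.1]{BCH}.
The case in which $Y$ is semiabelian and $\Sigma$ is a finitely generated subgroup of $Y$ is due to Bell and Ghioca \cite{BG}.
In both cases the target set is a group, whereas a semiabelian set need not carry any group structure.

\subsection*{Proofs}
The argument of \cite{PS} works with eigenspaces, which nonlinear maps do not have.
In \cite{BCH} the coordinates of the torus are functions on the given variety. The third example above shows that this fails once $M\ge2$.
We instead choose parameters for the orbit points arbitrarily and apply the Mordell--Lang theorem to pairs of parameters.
This gives correspondences between semiabelian varieties.
The main work is to turn these into maps between \emph{finitely many} varieties (Proposition~\ref{p:bounded}), and to remove all superfluous dimensions (Proposition~\ref{p:lattes}).

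Several devices are borrowed.
Hilbert's basis theorem supplies finite test sets, as it does for polynomial automata \cite{BDSW}.
Irreducible components serve as states, as for the linear hull in \cite{BS}.
Dividing by stabilizers is standard in the study of subvarieties of semiabelian varieties.
The recurrence argument for sets of positive density is of the kind used in \cite{BGT,BCH}.

\section{Notions and Conventions}\label{sec:notions}

All fields have characteristic zero.
Topological terms refer to the Zariski topology over an algebraic closure.
The empty word is $\varepsilon$.
For maps $\varphi_x$ indexed by letters we put $\varphi_\varepsilon=\mathrm{id}$ and $\varphi_{wx}=\varphi_x\circ\varphi_w$, and we abbreviate $p_w=\varphi_w(p)$.
The orbit of $p$ is \defit{well-defined} if each $\varphi_x$ is defined at each $p_w$.

\begin{definition}
A \defit{rational automaton} over $K$ consists of a point $p\in K^d$, maps $\varphi_x\colon K^d\dra K^d$ for $x\in X$, and a function $h\colon K^d\dra K$.
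The maps and the function are given by quotients of polynomials over $K$ whose denominators vanish at no $p_w$.
The automaton computes $f(w)=h(p_w)$.
\end{definition}

A \defit{torus} over $K$ always means a split torus $\Gm^d$, with $d\ge0$.
A map of tori is \defit{monomial} if its coordinates have the form $ct_1^{e_1}\cdots t_d^{e_d}$ with $c\in K^\times$ and $e_i\in\Z$.

\begin{definition}
A \defit{toric automaton} over $K$ consists of a finite set $Q$, a map $\delta\colon Q\times X\to Q$, tori $T_q$, monomial maps $\theta_{q,x}\colon T_q\to T_{\delta(q,x)}$, Laurent polynomials $P_q\in K[T_q]$, and an initial configuration $(q_0,t_0)$ with $t_0\in T_{q_0}(K)$.
The letter $x$ takes $(q,t)$ to $(\delta(q,x),\theta_{q,x}(t))$.
The output at $(q,t)$ is $P_q(t)$.
\end{definition}

A toric automaton can be written as a rational automaton: pad the registers with ones, keep the state in one further register, and interpolate in that register.

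We write semiabelian varieties additively, except that tori are multiplicative.
Products, quotients, and connected closed subgroups of semiabelian varieties are semiabelian, and those of tori are tori.
The groups $\Hom(A,B)$ are finitely generated, and a bijective homomorphism is an isomorphism.
An \defit{algebraic coset} is a translate of a connected closed subgroup.
We regard it as a semiabelian variety by choosing an origin.

For a rational map $\pi$ from a semiabelian variety $A$ to a variety, let
\[
\Stab(\pi)=\{\,c\in A:\pi(c+t)=\pi(t)\text{ as rational maps in }t\,\}.
\]
This is a closed subgroup, and it preserves $\dom\pi$.
We call $\pi$ \defit{reduced} if $\Stab(\pi)=0$.
Every $\pi$ induces a reduced map on $A/\Stab(\pi)$, which is defined on the image of $\dom\pi$.

\begin{definition}
Let $Y$ be irreducible and let $\varphi_x\colon Y\dra Y$ be dominant.
A \defit{lift} of dimension $D$ consists of a finite nonempty set $I$, a map $\delta\colon I\times X\to I$, semiabelian varieties $A_i$ of dimension $D$, dominant maps $\pi_i\colon A_i\dra Y$, and surjective affine maps $\psi_{i,x}\colon A_i\to A_{\delta(i,x)}$ with
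\[
\varphi_x\circ\pi_i=\pi_{\delta(i,x)}\circ\psi_{i,x}\qquad(i\in I,\ x\in X).
\]
\end{definition}

The $\psi_{i,x}$ are finite morphisms, but $D$ may exceed $\dim Y$.

\section{The Main Theorem on Orbits}

Theorem~\ref{t:intro-lattes} is part of the following statement, which we prove in Sections~\ref{sec:lattes} and~\ref{sec:returns}.

\begin{theorem}\label{t:main}
Let $Y\subseteq\bP^m$ be an irreducible quasi-projective complex variety, let $\varphi_x\colon Y\dra Y$ be dominant, and let $p\in Y$ have a well-defined dense orbit.
The following are equivalent.
\begin{equivenumerate}
\item The orbit lies in the union of a semiabelian set and a proper closed subset of $Y$.
\item The system $(\varphi_x)$ has a lift.
\item The system $(\varphi_x)$ is of Latt\`es type.
\end{equivenumerate}
If there is only one map, they are also equivalent to the following.
\begin{equivenumerate}
\item[\textup{(d)}] For some semiabelian set $\Sigma$, the set $\{\,n:p_n\in\Sigma\,\}$ is not null.
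\end{equivenumerate}
In \textup{(c)} one can take $\pi$ reduced.
All of this remains true if semiabelian sets are replaced by toric sets and semiabelian varieties by tori.
\end{theorem}

\section{Examples and Special Cases}

Nothing in this section is used later.

\begin{example}
The null set in Theorem~\ref{t:returns} can be infinite, as one sees from $p_n=n$ and $\Gamma=\langle2\rangle$ (cf.\ \cite{BCH}).
Denominators in $\pi$ arise naturally.
Newton's map $z\mapsto(z+2/z)/2$ becomes $t\mapsto t^2$ under $z=\sqrt2\,(1+t)/(1-t)$, so its infinite orbits lie in toric sets.
\end{example}

\subsection{The projective line}
Let $C_d$ be the Chebyshev polynomial with $C_d(t+t^{-1})=t^d+t^{-d}$.

\begin{corollary}
Let $\varphi\in\C(z)$ have degree $d\ge2$, and suppose it is not conjugate to $z^{\pm d}$ or $\pm C_d$.
Then an infinite orbit of $\varphi$ visits any toric set only at a null set of times.
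\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{t:main} gives $\varphi\circ\pi=\pi\circ\psi$ with $A=\Gm$, with $\pi$ reduced, and with $\psi(t)=at^{\pm d}$.
The group $G$ contains no nontrivial translation.
After rescaling $t$, it is therefore trivial or generated by $t\mapsto t^{-1}$.
Up to a M\"obius transformation, $\pi$ is then $t$ or $t+t^{-1}$.
In the first case $\varphi$ is conjugate to $z^{\pm d}$.
In the second, the invariance of $\pi\circ\psi$ under inversion forces $a=\pm1$, so $\varphi$ is conjugate to $\pm C_d$.
\end{proof}

For instance, let $a_0=0$ and $a_{n+1}=a_n^2+1$.
The critical point $0$ has an infinite orbit, so this map is none of the exceptions.
Hence, in every base, the number of nonzero digits of $a_n$ exceeds any given bound outside a null set of $n$.

\subsection{Birational maps}
The first dynamical degree of a dominant map $\varphi\colon\bP^m\dra\bP^m$ is $\lim_n\deg(\varphi^n)^{1/n}$.

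\begin{corollary}
Let $\varphi$ be a birational self-map of $\bP^m$ whose first dynamical degree is not an algebraic unit, for example a H\'enon map.
Then a well-defined dense orbit of $\varphi$ visits any toric set only at a null set of times.
\end{corollary}

\begin{proof}
Otherwise $\varphi\circ\pi=\pi\circ\psi$ with $\pi$ generically finite and $\psi$ monomial.
Comparing topological degrees shows that the exponent matrix of $\psi$ lies in $\mathrm{GL}_m(\Z)$, so its spectral radius is an algebraic unit.
This radius is the first dynamical degree of $\psi$ \cite{HP}.
Generically finite semiconjugacies preserve dynamical degrees \cite{DN}, and we have a contradiction.
\end{proof}

\section{Mordell--Lang: Subvarieties and Finitely Generated Groups}

Our main Diophantine tool is due to Laurent \cite{La} for tori, to Faltings \cite{Fa} for abelian varieties, and to Vojta \cite{Vo} in general.
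Theorem~\ref{t:automata} needs only the case of tori.

\begin{theorem}[Mordell--Lang]\label{t:ml}
Let $A$ be a semiabelian variety in characteristic zero, let $\Delta\le A$ be finitely generated, and let $Z\subseteq A$ be closed.
Then $Z\cap\Delta$ is a finite union of cosets of subgroups of $\Delta$.
\end{theorem}

We call a subset of $A$ \defit{small} if it lies in a finitely generated subgroup.
For a torus $T$ over $K$, we require this subgroup to lie in $T(K)$.
By Theorem~\ref{t:ml}, the irreducible components of the closure of a small set $E$ are algebraic cosets.
Each contains a dense subset of $E$, and we take its origin in $E$.
In a torus over $K$ these components are thus again tori over $K$, included by monomial maps.

\begin{lemma}\label{l:link}
Let $E\subseteq A\times B$ be small, with dense image in $A$.
Then there is an algebraic coset $H\subseteq A\times B$ such that $E\cap H$ is dense in $H$ and $\pr_1(H)=A$.
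\end{lemma}

\begin{proof}
One of the components of the closure of $E$ has dense image in $A$.
The image of an algebraic coset is closed.
\end{proof}

\begin{lemma}\label{l:laurent}
Let $T$ be a torus over $K$ and let $F\in K(T)$.
Suppose that $F$ is defined on a dense small set and takes values in $M\cdot\Gamma_0$ there.
Then $F$ is a Laurent polynomial with at most $M$ terms.
\end{lemma}

\begin{proof}
For some $r\le M$, there is a dense small set of $t$ with $F(t)=\gamma_1+\dots+\gamma_r$ and $\gamma\in\Gamma^r$.
Apply Lemma~\ref{l:link} to the pairs $(t,\gamma)$, obtaining $H\subseteq T\times\Gm^r$.
On the torus $H$, the function $F\circ\pr_1$ is a linear combination of at most $r$ characters.
It is invariant under the translations of $H$ that preserve $\pr_1$.
By linear independence of characters, so is each character that has a nonzero coefficient.
These characters therefore come from monomials on $T$.
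\end{proof}

\begin{lemma}\label{l:small}
Consider finitely many semiabelian varieties $A_i$ and finitely many affine maps between them.
The orbit of a point meets each $A_j$ in a small set.
\end{lemma}

\begin{proof}
Let $C$ consist of the starting point and the images of the origins under the given maps.
Let $\Delta_j\le A_j$ be generated by all $\alpha(c)$ with $c\in C\cap A_i$ and $\alpha\in\Hom(A_i,A_j)$, for all $i$.
This group is finitely generated, and each given map $A_i\to A_j$ sends $\Delta_i$ into $\Delta_j$.
\end{proof}

\section{B\'ezivin implies Toric}

A \defit{model} is a pair $(T,F)$ consisting of a torus $T$ over $K$ and a family $F=(F_v)_{v\in X^*}$ in $K[T]$.
Each $t\in T(K)$ determines a function $F(t)\in K^{X^*}$, namely $v\mapsto F_v(t)$.
The \defit{residuals} of $f\colon X^*\to K$ are the functions $f_u\colon v\mapsto f(uv)$.
Our first step is to cover them by finitely many models.

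\begin{proposition}\label{p:cover}
Let $f$ be computed by a rational automaton, and suppose $f(X^*)\subseteq M\cdot\Gamma_0$.
Then $\{\,f_u:u\in X^*\,\}$ is a finite union of sets $F(E)$, where $(T,F)$ is a model and $E\subseteq T(K)$ is small.
\end{proposition}

\begin{proof}
Fractions whose denominators vanish at no $p_u$ are closed under composition with each $\varphi_x$.
Putting $\Phi_\varepsilon=h$ and $\Phi_{xv}=\Phi_v\circ\varphi_x$, we obtain fractions $\Phi_v=N_v/D_v$ with
\[
D_v(p_u)\ne0\quad\text{and}\quad\Phi_v(p_u)=f(uv)\qquad(u,v\in X^*).
\]
By Hilbert's basis theorem, the ideal generated by all $N_v(y)D_v(y')-N_v(y')D_v(y)$ is generated by those with $v$ in a finite set $V$.
So, for points $y,y'$ over any extension field at which no $D_v$ vanishes,
\begin{equation}\label{eq:test}
\Phi_v(y)=\Phi_v(y')\text{ for all }v\in V\quad\Longrightarrow\quad\Phi_v(y)=\Phi_v(y')\text{ for all }v\in X^*.
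\end{equation}

For each $u\in X^*$ and $v\in V$, write $f(uv)$ as a sum of $r_v(u)\le M$ elements of $\Gamma$.
Let $z_u$ be the tuple of all these summands.
We sort the words $u$ into finitely many classes according to $(r_v(u))_{v\in V}$.
Within a class, $z_u\in\Gamma^r$ for a fixed $r$, and $f(uv)=\ell_v(z_u)$ for fixed linear forms $\ell_v$, where $v\in V$.
We then cover each class by finitely many sets $U$ for which the closure $W$ of $\{\,(z_u,p_u):u\in U\,\}$ in $\Gm^r\times\mathbb A^d$ is irreducible.

Fix $U$.
The variety $W$ is defined over $K$, as it has a dense set of $K$-points.
The closure $T$ of $E=\{\,z_u:u\in U\,\}$ is irreducible, so it is an algebraic coset. We regard it as a torus.
Let $(z,y)$ be the generic point of $W$, so that $K(z)=K(T)$, and let $\Omega$ be an algebraic closure of $K(W)$.
Then $D_v(y)\ne0$ for all $v$, and $\Phi_v(y)=\ell_v(z)$ for $v\in V$.
If $\sigma\in\Aut(\Omega/K(z))$, then \eqref{eq:test} applies to $y$ and $\sigma(y)$, so $\sigma$ fixes every $\Phi_v(y)$.
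In characteristic zero the fixed field of this group is $K(z)$.
Thus, for every $v\in X^*$, there is $F_v\in K(T)$ with $\Phi_v(y)=F_v(z)$.

If $u\in U$ and $F_v$ is defined at $z_u$, then both sides of this identity are regular at $(z_u,p_u)\in W$, and hence
\begin{equation}\label{eq:value}
F_v(z_u)=f(uv)\in M\cdot\Gamma_0.
\end{equation}
These $z_u$ are dense in $T$, so $F_v$ is a Laurent polynomial by Lemma~\ref{l:laurent}.
It is then defined everywhere, and \eqref{eq:value} holds for all $u\in U$.
This says $F(z_u)=f_u$.
\end{proof}

Reading a letter may lead into a part of a model where terms cancel.
There the point $t$ cannot be recovered from $F(t)$, and Mordell--Lang gives only a multivalued transition.
We deal with this by adding models of smaller dimension.

Let $\cR\subseteq K^{X^*}$.
A model $(T,F)$ is an \defit{$\cR$-model} if $F(E)\subseteq\cR$ for some dense small set $E\subseteq T(K)$.
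A model $(S,F')$ \defit{factors through} $(T,F)$ if there is a monomial map $\theta\colon S\to T$ with $F'_v=F_v\circ\theta$ for all $v$.
We call $\cR$ \defit{bounded} if there is a finite list of $\cR$-models such that every $\cR$-model factors through one of them.

Tori are irreducible, so an $(\cR_1\cup\cR_2)$-model is an $\cR_1$-model or an $\cR_2$-model.
Finite unions of bounded sets are therefore bounded. The empty set is bounded as well.

\begin{proposition}\label{p:bounded}
If $(T,F)$ is a model and $E\subseteq T(K)$ is small, then $\cR=F(E)$ is bounded.
\end{proposition}

\begin{proof}
We use induction on $\dim T$.
After passing to a quotient of $T$, we may assume that the characters occurring in the $F_v$ generate the character group of $T$.
Choose a finite $V\subseteq X^*$ such that those occurring for $v\in V$ already generate it.

If $E_0\subseteq E$ is not dense in $T$, then it lies in finitely many algebraic cosets of smaller dimension, and $F(E_0)$ is bounded by induction.
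In particular we may assume that $E$ is dense, so that $(T,F)$ is an $\cR$-model.

A \emph{subsum} of $F_v$ is the sum of a nonempty set of its terms.
Let $B\subsetneq T$ be the union of the zero sets of all subsums of the $F_v$ with $v\in V$.
Then $B$ is closed, and $\cR_0=F(E\cap B)$ is bounded by the previous paragraph.
It suffices to show that every $\cR$-model $(S,F')$ that is not an $\cR_0$-model factors through $(T,F)$.

For such a model there is a dense small set of $s\in S(K)$ with $F'(s)=F(t)$ for some $t\in E\setminus B$.
Lemma~\ref{l:link} gives an algebraic coset $H\subseteq S\times T$ that projects onto $S$, contains a point $(s_0,t_0)$ with $t_0\notin B$, and satisfies
\begin{equation}\label{eq:H}
F'_v(s)=F_v(t)\qquad\text{for all }(s,t)\in H\text{ and }v\in X^*.
\end{equation}
Let $c\in T(\overline K)$ satisfy $(1,c)H=H$, and let $v\in V$.
Write $F_v=\sum_\zeta P_\zeta$, where $P_\zeta$ collects the terms whose character takes the value $\zeta$ at $c$.
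By \eqref{eq:H},
\[
\sum_\zeta\zeta^kP_\zeta(t_0)=F_v(c^kt_0)=F'_v(s_0)\qquad\text{for all }k\in\Z.
\]
The sequences $(\zeta^k)_k$ are linearly independent, so $P_\zeta(t_0)=0$ for $\zeta\ne1$.
Since $t_0\notin B$, these $P_\zeta$ contain no terms.
Hence all characters occurring for $v\in V$ are trivial at $c$, which gives $c=1$.

Thus $\pr_1\colon H\to S$ is bijective, and $H$ is the graph of a monomial map over $K$.
By \eqref{eq:H}, this map is the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:automata}]
(a)$\,\Rightarrow\,$(b):
The set $\cR$ of residuals of $f$ is bounded by Propositions~\ref{p:cover} and~\ref{p:bounded}.
Let $(T_q,F_q)_{q\in Q}$ be a finite list of $\cR$-models witnessing this.
The function $f$ itself is an $\cR$-model on the zero-dimensional torus.
So $f=F_{q_0}(t_0)$ for some $q_0\in Q$ and $t_0\in T_{q_0}(K)$.

For $q\in Q$ and $x\in X$, the family $(F_{q,xv})_v$ is an $\cR$-model on $T_q$, because $f_u(xv)=f_{ux}(v)$.
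We can therefore choose $\delta(q,x)\in Q$ and a monomial map $\theta_{q,x}$ with
\begin{equation}\label{eq:shift}
F_{q,xv}=F_{\delta(q,x),v}\circ\theta_{q,x}\qquad(v\in X^*).
\end{equation}
Take $P_q=F_{q,\varepsilon}$, which has at most $M$ terms by Lemma~\ref{l:laurent}.
By \eqref{eq:shift} and induction on the length of $u$, the configuration $(q,t)$ reached on $u$ satisfies $F_q(t)=f_u$.
Its output is $f_u(\varepsilon)=f(u)$.

(b)$\,\Rightarrow\,$(c):
Define $f_k$ by keeping only the $k$-th term of each $P_q$, or zero if there is no such term.
The nonzero values of $f_k$ lie in the group generated by the nonzero constants of the automaton.

(c)$\,\Rightarrow\,$(a):
Take the group generated by the $M$ given groups.
\end{proof}

\begin{remark}
To compare with \cite{PS}, suppose that $f$ is computed by a WFA.
The functions $u\mapsto f(uv)$ then span a finite-dimensional space.
By density, their linear relations also hold among the $F_{q,v}$.
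So the set $S_q$ of characters occurring in some $F_{q,v}$ is finite.

Form a WFA with states $(q,\chi)$, where $\chi\in S_q$.
It has an $x$-edge of weight $c$ from $(q,\chi)$ to $(\delta(q,x),\chi')$ whenever $\chi'\circ\theta_{q,x}=c\chi$.
The initial states are the $(q_0,\chi)$, with weights $\chi(t_0)$.
The terminal weight of $(q,\chi)$ is the coefficient of $\chi$ in $P_q$.
By \eqref{eq:shift}, reading $v$ from $(q,\chi)$ yields the coefficient of $\chi$ in $F_{q,v}$, so this WFA computes $f$.
A successful run is determined by its word and its last state. Hence each word has at most $M$ successful runs.
In the linear case the terms of $P_q$ thus become the runs of an $M$-ambiguous automaton.
\end{remark}

\section{Characterization of Latt\`es Systems}\label{sec:lattes}

From now on we work over $\C$.
In this section $Y\subseteq\bP^m$ is irreducible and quasi-projective, and the $\varphi_x$ are dominant.
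Our constructions use only products, algebraic cosets, and quotients, so they produce tori from tori.
The toric statements therefore need no separate proofs, provided that minimal choices are then made among tori.

\subsection{From correspondences to maps}

\begin{lemma}\label{l:graph}
Let $\pi_1\colon A_1\dra Y$ and $\pi_2\colon A_2\dra Y$ be rational maps.
Let $H\subseteq A_1\times A_2$ be an algebraic coset containing a dense set of pairs $(s,t)$ at which $\pi_1(s)$ and $\pi_2(t)$ are defined and equal.
Suppose $\pr_2(H)=A_2$.
\begin{enumerate}
\item If $H+(0,c)=H$, then $c\in\Stab(\pi_2)$.
\item If $\pi_2$ is reduced and $\pr_1(H)=A_1$, then $H$ is the graph of a surjective affine map $\psi$ with $\pi_1=\pi_2\circ\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_1\circ\pr_1=\pi_2\circ\pr_2$ as rational maps on $H$.
The left side is invariant under translation by $(0,c)$.
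Since $\pr_2$ is onto, (1) follows.
In (2), the affine map $\pr_1\colon H\to A_1$ is then bijective, hence an isomorphism.
\end{proof}

\begin{lemma}\label{l:finite-stab}
If $\pi\colon A\dra Y$ is dominant and reduced, then $\Stab(\varphi_x\circ\pi)$ is finite.
\end{lemma}

\begin{proof}
Let $S$ be the identity component of this group.
For general $t$, the map $\pi$ sends the irreducible variety $t+S$ into a fiber of $\varphi_x$, and that fiber is finite.
So $\pi$ is constant on $t+S$.
Hence $S\subseteq\Stab(\pi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, \textup{(a)}$\,\Rightarrow\,$\textup{(b)}]
In each parametrization, take the parameters that map into the orbit, and decompose their closure into algebraic cosets.
This gives finitely many maps $\pi_i\colon A_i\dra Y$ and dense small sets $E_i\subseteq\dom\pi_i$.
The sets $\pi_i(E_i)$ lie in the orbit, and they cover it outside a proper closed set $Y_0$.
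By enlarging $Y_0$, we may discard the $\pi_i$ that are not dominant.
At least one remains, because the orbit is dense.
Dividing by stabilizers, we make all $\pi_i$ reduced.

Let $D=\max_i\dim A_i$ and $I=\{\,i:\dim A_i=D\,\}$.
Fix $i\in I$ and $x\in X$.
The $s\in E_i$ with $\varphi_x(\pi_i(s))\notin Y_0$ are dense in $A_i$.
So for some $j$, a dense set of $s\in E_i$ satisfies $\varphi_x(\pi_i(s))=\pi_j(t)$ with $t\in E_j$.
Lemma~\ref{l:link} gives an algebraic coset $H\subseteq A_i\times A_j$, projecting onto $A_i$, in which these pairs are dense.

By Lemma~\ref{l:graph}(1) with the factors exchanged, and by Lemma~\ref{l:finite-stab}, the map $\pr_2\colon H\to A_j$ has finite fibers.
Thus $D\ge\dim A_j\ge\dim H\ge D$.
It follows that $j\in I$ and $\pr_2(H)=A_j$.
Lemma~\ref{l:graph}(2) now provides $\psi_{i,x}$, and we put $\delta(i,x)=j$.
\end{proof}

\subsection{Minimal lifts}
We call $(\varphi_x)$ \defit{transitive} if some point has a well-defined dense orbit.

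\begin{lemma}\label{l:general}
If $(\varphi_x)$ is transitive, then every point outside a countable union of proper closed subsets has a well-defined dense orbit.
\end{lemma}

\begin{proof}
The maps are dominant, so orbits are well-defined outside such a union.
Let $p$ have a dense orbit.
Fix $e\ge1$, and let $b_1,\dots,b_r$ be a basis of the forms of degree $e$ modulo those vanishing on $Y$.
By density there are words $w_1,\dots,w_r$ with $\det(b_k(p_{w_l}))\ne0$.
The same inequality holds for all points in a neighborhood of $p$.
The orbit of such a point lies on no hypersurface of degree $e$ that does not contain $Y$.
Now intersect these neighborhoods over all $e$.
\end{proof}

The next result contains the implication (b)$\,\Rightarrow\,$(c).

\begin{proposition}\label{p:lattes}
A transitive system that has a lift is of Latt\`es type, with $\pi$ reduced.
\end{proposition}

\begin{proof}
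Choose a lift of minimal dimension $D$.
We may assume that all $\pi_i$ are reduced.
Indeed, the linear part of $\psi_{i,x}$ sends $\Stab(\pi_i)$ into $\Stab(\pi_{\delta(i,x)})$, so $\psi_{i,x}$ descends to the quotients.
The resulting maps are surjective, and they have finite fibers by Lemma~\ref{l:finite-stab}.
Keeping the indices reachable from a single index gives a reduced lift of dimension at most $D$.

Call an affine isomorphism $g\colon A_i\to A_j$ a \emph{symmetry} if $\pi_i=\pi_j\circ g$.
Since $\pi_j$ is reduced, a symmetry is determined by its linear part.
So there are only countably many symmetries.
Choose dense open sets $U_i\subseteq A_i$ on which $\pi_i$ is a smooth morphism.
Let $k\subseteq\C$ be a countable algebraically closed field over which the system, the lift, the $U_i$, all symmetries, and the exceptional sets of Lemma~\ref{l:general} are defined.
Below, \emph{generic} means generic over $k$.

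Let $\Pi$ be the map on $\bigsqcup_iA_i$ given by the $\pi_i$.
For $t\in A_i$ and a word $w$, let $t_w=\psi_{i,w}(t)$ be the image of $t$ under the corresponding composite of affine maps.
If $t$ is generic, then so are $t_w$ and $\Pi(t)$, and $\Pi(t_w)=\varphi_w(\Pi(t))$.

\smallskip
\emph{Step 1: the orbit of a generic $t\in A_i$ contains a dense subset of some $A_j$.}
By Lemma~\ref{l:small}, the components of the closure of the orbit are algebraic cosets.
Suppose that all of them have dimension less than $D$.
The points $\Pi(t_w)$ are dense in $Y$, so some components dominate $Y$.
Let $D'$ be the largest dimension of such a component, and let $\mathcal C$ be the set of dominating components of dimension $D'$.

Let $C\in\mathcal C$, say $C\subseteq A_j$, and let $x\in X$.
Then $\psi_{j,x}(C)$ is an algebraic coset of dimension $D'$ in the orbit closure.
It dominates $Y$, because $\varphi_x$ is dominant.
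By the maximality of $D'$, it belongs to $\mathcal C$.
Thus $\mathcal C$ is a lift of dimension $D'<D$, a contradiction.

\smallskip
\emph{Step 2: $D=\dim Y$, and each irreducible component $Z$ of
\[
R_{ij}=\{\,(s,t)\in U_i\times U_j:\pi_i(s)=\pi_j(t)\,\}
\]
is dense in the graph of a symmetry.}
Both projections from $R_{ij}$ are smooth of relative dimension $D-\dim Y$.
So $Z$ dominates both factors, and $\dim Z=2D-\dim Y\ge D$.
Let $(s,t)$ be a generic point of $Z$.
Then $s$ and $t$ are generic, and $\Pi(s_w)=\Pi(t_w)$ for all $w$.

By Step 1 and Lemmas~\ref{l:small} and~\ref{l:link}, there is an algebraic coset $H\subseteq A_{i'}\times A_{j'}$ that projects onto $A_{j'}$ and contains a dense set of pairs $(s_w,t_w)$.
By Lemma~\ref{l:graph}(1), the first projection is injective on $H$.
As $\dim H\ge D$, it is also onto.
Applying Lemma~\ref{l:graph}(2) in both directions shows that $H$ is the graph of a symmetry.
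In particular, $H$ is defined over $k$.

Fix $w$ with $(s_w,t_w)\in H$.
Since $(s,t)$ is generic in $Z$, we obtain
\[
Z\subseteq(\psi_{i,w}\times\psi_{j,w})^{-1}(H).
\]
The right side is a finite union of algebraic cosets of dimension $D$.
Hence $\dim Z=D$, so $D=\dim Y$, and the closure of $Z$ is one of these cosets.
By Lemma~\ref{l:graph}(2), again in both directions, it is the graph of a symmetry.

\smallskip
\emph{Step 3: conclusion.}
Every $R_{ij}$ is nonempty.
So we can use symmetries to identify all $(A_i,\pi_i)$ with a single pair $(A,\pi)$, with open set $U$.
The lift then gives surjective affine maps $\psi_x$ with $\varphi_x\circ\pi=\pi\circ\psi_x$.

Let $G$ be the group of symmetries $A\to A$.
It acts faithfully on $\C(A)$ and fixes $\C(Y)$, so $|G|\le\deg\pi<\infty$.
By Step 2, any two points of $U$ with the same image differ by an element of $G$, so $\deg\pi\le|G|$.
Therefore $\C(Y)=\C(A)^G$.
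\end{proof}

\subsection{Lifting an orbit}
An orbit may repeatedly pass through the exceptional locus of the birational map $A/G\dra Y$.
The following lemma shows that it still comes from a single orbit on $A$.

\begin{lemma}\label{l:orbit}
Let $\rho\colon Y\dra Y'$ and $\pi\colon A\dra Y'$ be dominant, with $\dim A=\dim Y'$.
Suppose that dominant maps $\varphi'_x\colon Y'\dra Y'$ and surjective affine maps $\psi_x\colon A\to A$ satisfy
\[
\varphi'_x\circ\rho=\rho\circ\varphi_x\quad\text{and}\quad\varphi'_x\circ\pi=\pi\circ\psi_x.
\]
Let $p\in Y$ have a well-defined dense orbit.
Then there are a point $t\in A$, with orbit $t_w=\psi_w(t)$, and a dense open $Y^\circ\subseteq\dom\rho$ such that the following hold.
\begin{enumerate}
\item If $p_w\in Y^\circ$, then $t_w\in\dom\pi$ and $\pi(t_w)=\rho(p_w)$.
\item Let $b$ be a rational map from $Y'$ to a projective space.
If $b\circ\rho$ is defined at $p_w$ and $b\circ\pi$ is defined at $t_w$, then the two values agree.
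\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\C(Y)$.
By the extension theorem for places, evaluation at $p$ extends to a $\C$-valued place of $\Omega$.
Let $\cO$ be its valuation ring.
The generic point $P\in Y(\Omega)$ lies in $Y(\cO)$ and reduces to $p$.
Hence each $P_w$ lies in $Y(\cO)$ and reduces to $p_w$.

Choose dense open sets $U\subseteq A$ and $U'\subseteq Y'$ such that $\pi\colon U\to U'$ is a finite morphism, and put $Y^\circ=\rho^{-1}(U')$.
Choose $\tau\in U(\Omega)$ with $\pi(\tau)=\rho(P)$.
All $\tau_w=\psi_w(\tau)$ are generic over $\C$. So they lie in $U(\Omega)$, and
\begin{equation}\label{eq:generic}
\pi(\tau_w)=\rho(P_w)\qquad(w\in X^*).
\end{equation}
If $p_w\in Y^\circ$, then $\rho(P_w)\in U'(\cO)$, and the valuative criterion of properness gives $\tau_w\in U(\cO)$.
Such a word $w$ exists by density.
Since $\psi_w$ is finite, the same criterion gives $\tau\in A(\cO)$.
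Let $t$ be the reduction of $\tau$.
Then $\tau_w$ reduces to $t_w$ for every $w$, and both claims follow by reducing \eqref{eq:generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, \textup{(c)}$\,\Rightarrow\,$\textup{(a)}]
Apply Lemma~\ref{l:orbit} with $\rho=\mathrm{id}$.
By Lemma~\ref{l:small}, the $t_w$ lie in a finitely generated group $\Delta$.
Every orbit point in $Y^\circ$ then lies in $\pi(\Delta\cap\dom\pi)$.
\end{proof}

\section{Application to Return Times}\label{sec:returns}

We now consider a single map.
Finite unions and translates of null sets are null.
If $N$ is not null, then $N\cap(N-d)$ is not null for some $d\ge1$.
Otherwise the translates of $N$ would be disjoint up to null sets, and enough of them together would have density greater than $1$.

For a well-defined orbit of a rational self-map of a quasi-projective variety, the times of visit to a closed subset form a finite union of arithmetic progressions and a null set.
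This is a theorem of Bell, Ghioca, and Tucker \cite{BGT}, and we use it as follows.

\begin{lemma}\label{l:null}
Let $Y$ be irreducible, let $\varphi\colon Y\dra Y$ be dominant, and let $(p_n)$ be a well-defined dense orbit.
Then each subsequence $(p_{r+nd})_n$ with $d\ge1$ is dense.
Moreover, $\{\,n:p_n\in Y_0\,\}$ is null for every proper closed $Y_0\subseteq Y$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the subsequence.
Apart from finitely many points, the orbit lies in the images of $Z$ under $\varphi^0,\dots,\varphi^{d-1}$.
So $\dim Z=\dim Y$.
The times of visit to $Y_0$ therefore contain no infinite arithmetic progression, and they form a null set by \cite{BGT}.
\end{proof}

\begin{proposition}\label{p:recurrence}
In the setting of Lemma~\ref{l:null}, let $\rho\colon Y\dra Y'$ be a dominant map to a quasi-projective variety, defined at all $p_n$.
Suppose that $N$ is not null and that the $\rho(p_n)$ with $n\in N$ lie in a semiabelian set.

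Then there are a non-null $N'\subseteq N$ and a dominant map $\pi\colon A\dra Y'$ from a semiabelian variety with the following property.
If $d\ge1$, if $N'\cap(N'-d)$ is not null, and if $\varphi'\colon Y'\dra Y'$ satisfies $\varphi'\circ\rho=\rho\circ\varphi^d$, then $\varphi'\circ\pi=\pi\circ\psi$ for a surjective affine map $\psi\colon A\to A$.
\end{proposition}

\begin{proof}
Consider data consisting of a non-null $N'\subseteq N$, a rational map $\pi$ from a semiabelian variety $A$ to the ambient space of $Y'$, and a small family $(\gamma_n)_{n\in N'}$ in $\dom\pi$ with $\pi(\gamma_n)=\rho(p_n)$.
Such data exist by hypothesis.
Choose them with $\dim A$ minimal, and divide by $\Stab(\pi)$ to make $\pi$ reduced.

For every non-null $N''\subseteq N'$, the $\gamma_n$ with $n\in N''$ are dense in $A$.
Otherwise one of finitely many proper algebraic cosets would contain $\gamma_n$ for a non-null set of $n$, contrary to minimality.
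It follows that $\pi$ is a rational map to $Y'$, and it is dominant by Lemma~\ref{l:null}.

Let $d$ and $\varphi'$ be as stated.
By Lemma~\ref{l:null}, the map $\varphi'$ is defined at $\rho(p_n)$ for all $n$ outside a null set.
For the remaining $n\in N'\cap(N'-d)$ we have
\[
\varphi'(\pi(\gamma_n))=\pi(\gamma_{n+d}).
\]
Some component $H$ of the closure of these pairs $(\gamma_n,\gamma_{n+d})$ contains them for a non-null set of $n$.
By the previous paragraph, the algebraic coset $H$ projects onto both factors.
Lemma~\ref{l:graph}(2) yields $\psi$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Lemma~\ref{l:null} shows (a)$\,\Rightarrow\,$(d).
Assume (d).
Proposition~\ref{p:recurrence}, with $\rho=\mathrm{id}$, gives $\varphi^d\circ\pi=\pi\circ\psi$ for some $d\ge1$.
For $0\le i<d$ put $A_i=A$ and $\pi_i=\varphi^i\circ\pi$.
The identity maps $A_i\to A_{i+1}$ and the map $\psi\colon A_{d-1}\to A_0$ form a lift of $\varphi$.
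This is (b).
\end{proof}

For Theorem~\ref{t:returns} we also need to know which points of a finitely generated group are mapped into a semiabelian set.

\begin{lemma}\label{l:boolean}
Let $g\colon A\dra\bP^m$ be rational, let $\Delta\le A$ be finitely generated, and let $\Sigma$ be a semiabelian set.
Then $\{\,t\in\Delta\cap\dom g:g(t)\in\Sigma\,\}$ is a finite Boolean combination of cosets of subgroups of $\Delta$.
\end{lemma}

\begin{proof}
We may assume $\Sigma=\pi_0(\Delta_0\cap\dom\pi_0)$ with $\pi_0\colon A_0\dra\bP^m$.
Put $J=A_0\setminus\dom\pi_0$.
Let $Z\subseteq A\times A_0$ be the closure of the set of $(t,\gamma)$ at which $g(t)$ and $\pi_0(\gamma)$ are defined and equal.
By Theorem~\ref{t:ml}, the set $Z\cap(\Delta\times\Delta_0)$ is a finite union of cosets $C$ of subgroups.
The set in the statement is
\[
(\Delta\cap\dom g)\cap\bigcup_C\pr_1\bigl(C\setminus(A\times J)\bigr).
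\]
The fibers of $\pr_1$ on $C$ are cosets of one subgroup $\Theta\le\Delta_0$.
With the closed set $J'=\bigcap_{\theta\in\Theta}(J-\theta)$, we have
\[
\pr_1\bigl(C\setminus(A\times J)\bigr)=\pr_1(C)\setminus\pr_1\bigl(C\cap(A\times J')\bigr).
\]
Finally, apply Theorem~\ref{t:ml} to $A\times J'$ and to $A\setminus\dom g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:returns}]
We first reduce to the setting of Lemma~\ref{l:null}.
The closures of the tails of the orbit form a descending chain.
After dropping finitely many terms and shrinking $Y$, we may thus assume that every tail is dense in $Y$.
Then $\varphi$ permutes the irreducible components of $Y$ by dominant maps, and some power $\varphi^e$ preserves each of them.

Let $Z$ be a component containing $p_0$, and let $Z'\subseteq Z$ be the closure of $(p_{ne})_n$.
The closures of the images of $Z'$ under $\varphi^0,\dots,\varphi^{e-1}$ cover $Y$, so $Z'=Z$ by dimension.
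Hence every subsequence $(p_{r+ne})_n$ is dense in a component.
Treating these subsequences separately, we may assume that $Y$ is irreducible, that $\varphi$ is dominant, and that the orbit is dense.
We may also assume that $N$ is not null.

Next we construct a factor of Latt\`es type.
For a finite set $S\subseteq\Z_{\ge0}$ containing $0$, put
\[
N_S=\bigcap_{s\in S}(N-s)\qquad\text{and}\qquad\rho_S=(h\circ\varphi^s)_{s\in S}\colon Y\dra(\bP^m)^S.
\]
Let $Y_S$ be the closure of the image of $\rho_S$, and view $L_S=\C(Y_S)$ as a subfield of $\C(Y)$.
Intermediate fields of a finitely generated extension satisfy the ascending chain condition.
So among the $S$ for which $N_S$ is not null, we can choose one with $L_S$ maximal.

The points $\rho_S(p_n)$ with $n\in N_S$ lie in $\Sigma^S$, which is contained in a semiabelian set under the Segre embedding.
Apply Proposition~\ref{p:recurrence} to $\rho_S$ and $N_S$, and choose $d\ge1$ such that $N'\cap(N'-d)$ is not null.
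Then $N_{S\cup(S+d)}$ is not null, so $L_{S\cup(S+d)}=L_S$ by maximality.
This means that $\varphi^d$ induces a dominant map $\varphi'\colon Y_S\dra Y_S$.
By Proposition~\ref{p:recurrence}, the map $\varphi'$ has a lift.

By Lemmas~\ref{l:null} and~\ref{l:general}, a very general point of $Y$ has a dense orbit under $\varphi^d$.
Its image shows that $\varphi'$ is transitive.
Proposition~\ref{p:lattes} now gives a semiabelian variety $A$, a dominant generically finite map $\pi\colon A\dra Y_S$, and a surjective affine map $\psi$ with $\varphi'\circ\pi=\pi\circ\psi$.
Let $g\colon A\dra\bP^m$ be the component of $\pi$ indexed by $0\in S$.

Fix $0\le r<d$, and apply Lemma~\ref{l:orbit} to $\varphi^d$ and $p_r$.
We obtain points $t_n=\psi^n(t)$ with
\begin{equation}\label{eq:return}
h(p_{r+nd})=g(t_n)\qquad\text{whenever }t_n\in\dom g.
\end{equation}
By Lemma~\ref{l:null}, for all $n$ outside a null set we have $t_n\in\dom\pi\subseteq\dom g$ and $\pi(t_n)=\rho_S(p_{r+nd})$.
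The $t_n$ lie in a finitely generated group $\Delta$.

The times at which an orbit of an affine map visits a coset of a finitely generated subgroup form a finite union of arithmetic progressions and a finite set.
This consequence of the Skolem--Mahler--Lech theorem is \cite[Theorem 1.1(ii) and Remark 1.2]{BG}.
By Lemma~\ref{l:boolean}, the set
\[
N_r=\{\,n:t_n\in\dom g\text{ and }g(t_n)\in\Sigma\,\}
\]
has the same form.
By \eqref{eq:return}, it differs from $\{\,n:r+nd\in N\,\}$ by a null set.
This proves the first assertion.

Finally, \eqref{eq:return} shows that $r+nd\in N$ for every $n\in N_r$.
So the progressions just found are contained in $N$.
This proves the second assertion, and indeed proves it for every semiabelian set $\Sigma$.
\end{proof}

\section{Concluding Remarks and Open Questions}

In characteristic zero, monomial dynamics accounts for every rational recurrence with B\'ezivin values.
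Likewise, finite quotients of affine actions account for every dense orbit of dominant maps that lies in a semiabelian set.
Our methods leave three questions open.

\begin{enumerate}
\item Does Theorem~\ref{t:automata} hold in positive characteristic, as its linear predecessors \cite{BS,PS} do?
Theorem~\ref{t:ml} and Lemma~\ref{l:laurent} both fail there.
For example, over $\mathbb F_p(s)$ the function $1/(1+t)$ takes values in the group generated by $1+s$ at all points $t=s^{p^n}$.

\item Can one decide whether a rational automaton over $\Q$ has B\'ezivin values?
The corresponding question for invertible WFA is decidable \cite{PS}.
Our proof gives no bound on the size of the toric automaton.

\item For which systems is the null set in Theorem~\ref{t:returns} finite?
The translation $z\mapsto z+1$ shows that some hypothesis is needed.
\end{enumerate}

\end{document}
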